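\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\P{\mathbb{P}}\def\A{\mathbb{A}}\def\Gm{\mathbb{G}_m}
\def\Ql{\overline{\Q}_\ell}
\def\PGL{\mathrm{PGL}}\def\GL{\mathrm{GL}}\def\Sw{\mathrm{Sw}}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}
\def\O{\mathcal{O}}
\def\pf{\par\smallskip\textit{Proof.}\ }
\def\qed{\hfill$\square$\par}
\newcommand{\sect}[2]{\par\vspace{3ex}\textbf{#1. #2}\par\vspace{1ex}}
\newcommand{\para}[1]{\par\vspace{1.5ex}\textbf{#1.}\ }

\title{{\large\bf Schwarz's List over $p$-adic Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\sect{1}{Introduction}

Let $E=E(\lambda,\mu,\nu)$ be the Gauss hypergeometric equation on $X=\P^1-\{0,1,\infty\}$ with exponent differences $\lambda,\mu,\nu$. Over $\C$ its solutions continue along every path. The triangle groups arise as its monodromy groups, and Schwarz \cite{Sch} listed the cases of finite monodromy. Over $\C_p$ such continuation is usually impossible. Andr\'e \cite{And98,And03} singled out the equations for which it becomes possible on a finite covering of $X$. They are said to have {\it global monodromy} (see 2.2), and they have a projective monodromy group $\Gamma\subset\PGL(2,\C_p)$. If $(\lambda,\mu,\nu)=(1/e_0,1/e_1,1/e_\infty)$ and $\Gamma$ is discrete, then $\Gamma$ is a {\it $p$-adic triangle group}.

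Two sources of such groups are known. Andr\'e obtained the arithmetic ones from the $p$-adic uniformization of Shimura curves. Kato constructed infinitely many others by realizing trees of groups in the Bruhat--Tits tree \cite{Kat00}, and classified those {\it of Mumford type}, that is, those whose orbifold is covered by a Mumford curve \cite{Kat99,Kat05}. Both constructions start from a discrete group and produce an equation. Here we start from the equation.

\vspace{1ex}
{\bf Question.} {\sl For which $p$ and $(\lambda,\mu,\nu)$ does $E$ have global monodromy, and which groups $\Gamma$ occur?}
\vspace{1ex}

The local monodromy has to be finite. We therefore assume throughout that $\lambda,\mu,\nu\in\Q-\Z$, and also, as is usual for Schwarz's list, that $E$ is irreducible. The latter means that the four numbers
$$
\alpha_1=\tfrac{1+\lambda-\mu-\nu}{2},\quad
\alpha_2=\tfrac{1-\lambda+\mu-\nu}{2},\quad
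\alpha_3=\tfrac{1-\lambda-\mu+\nu}{2},\quad
\alpha_4=\tfrac{1+\lambda+\mu+\nu}{2}
$$
are non-zero in $\Q/\Z$. In $\Q/\Z$ their sum is $0$, and the sums of two of them are $\pm\lambda,\pm\mu,\pm\nu$. Call a rational number {\it wild} if its denominator is divisible by $p$, and {\it tame} otherwise. Put
$$
M_2=\{3,5\},\quad M_3=\{2,4,5\},\quad M_5=\{2,3\},\quad M_p=\{2\}\ \ (p\geq7).
$$

{\bf Theorem A.} {\sl The equation $E$ has global monodromy over $\C_p$ if and only if it is on Schwarz's list, or one of the following holds after renumbering the $\alpha_i\in\Q/\Z$.

{\rm (I)} $p=2$ or $5$, all $\alpha_i$ are wild, and each of $\lambda,\mu,\nu$ either is wild or has denominator in $M_p$.

{\rm (II)} $p=3$, all $\alpha_i$ are wild, and two of $\lambda,\mu,\nu$ have denominators in $M_3$.

{\rm (III)} $\alpha_1=\alpha_2$ is tame, $\alpha_3$ and $\alpha_4$ are wild, and either $p=2$, or $p=3$ and $\alpha_1$ has order $4$ or $10$, or $p=5$ and $\alpha_1$ has order $6$.

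{\rm (IV)} $p=3$, $\alpha_1=1/2$, and $\alpha_2,\alpha_3,\alpha_4$ are wild.}

\vspace{1ex}
{\bf Theorem B.} {\sl Suppose that $E$ has global monodromy and that $\Gamma$ is infinite. Exclude the case where $p=3$ and two of $\lambda,\mu,\nu$ have denominators $4$ and $5$. Then $\Gamma$ is discrete. More precisely, it is conjugate to a subgroup of one of Kato's groups}
$$
\begin{array}{ll}
A_5*_{D_5}D_{5l}&(p=5),\\
S_4*_{D_3}D_{3l}\quad\text{or}\quad A_5*_{D_3}D_{3l}&(p=3),\\
A_5*_{A_4}S_4*_{D_4}D_{4l}&(p=2).
\end{array}
$$

In the excluded case discrete and non-discrete groups both occur (6.3); we do not determine which exponents give which. For triangle groups nothing needs to be excluded.

\vspace{1ex}
{\bf Corollary C.} {\sl Let $1/e_0+1/e_1+1/e_\infty<1$, and let $\Sigma$ be the set of the four numbers $1/e_0\pm1/e_1\pm1/e_\infty$. Then $E(1/e_0,1/e_1,1/e_\infty)$ has global monodromy exactly in the following cases, up to order, and $\Gamma$ is then always discrete.

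$p=5$: each $e_i$ is $2$, $3$ or a multiple of $5$, and no element of $\Sigma$ is $5$-integral.

$p=3$: the triple is $(a,b,3l)$ with $a,b\in\{2,4,5\}$; or it is $(2,3l,3l)$; or all $e_i$ are multiples of $3$ and $0\in\Sigma$.

$p=2$: each $e_i$ is $3$, $5$ or even, and no element of $\Sigma$ is a $2$-adic unit; or the triple is $(2m+1,2l,2l)$.}
\vspace{1ex}

The list is much longer than the known one. For $p=5$ the triples of Mumford type are $(2,3,5l)$ and $(3,3,5l)$, whereas Corollary C gives a set of triples of positive density. That infinite $p$-adic triangle groups require $p\leq5$ is already stated in \cite{And03}. Theorem III.5.3.7 of that book is summarized in \cite[Introduction]{Lep} as saying that essentially all $p$-adic triangle groups come from orbifolds of Mumford type. Theorem B gives this a precise sense for the {\it groups}. With the definition above it is not true that the {\it orbifolds} always cover orbifolds of Mumford type: $(2,5,15)$ for $p=5$, $(6,9,18)$ for $p=3$ and $(2,4,16)$ for $p=2$ do not (6.2). We make no use of these statements from \cite{And03}.

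The proof replaces the differential equation by an $\ell$-adic sheaf. By rigidity, global monodromy means that this sheaf has finite monodromy at each point of the Berkovich line. At such a point Euler's integral degenerates into exponential sums in characteristic $p$, of only a few shapes. Whether these have finite monodromy depends on the tame parameters alone, and this is why the wild parameters are free in Theorem A. A second use of rigidity controls the tree of groups.

Several ingredients are borrowed. The reduction of cyclic coverings of the line was studied for three branch points by Coleman and McCallum \cite{CM}, and for degree $p$ and four branch points by Lehr \cite{Leh}. The treatment of Galois coverings component by component follows Raynaud \cite{Ray99} and Wewers \cite{Wew}. Cohomological rigidity and the test for finite monodromy are due to Katz \cite{Ktz90,Ktz96}, and the use of quadratic forms to prove supersingularity follows van der Geer and van der Vlugt \cite{GV}.

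The paper is arranged as follows. In \S2 we pass to $\ell$-adic sheaves. The degenerations are described in \S3, and the trees of groups in \S4. Theorems A and B are proved in \S5. Corollary C and examples are in \S6.

\vspace{1ex}
{\sl Notation and conventions.} The residue field of $\C_p$ is $k=\overline{\mathbb F}_p$. Analytic spaces are Berkovich spaces. We write $D_n$ for the dihedral group of order $2n$, so that $D_2$ is the Klein group. A non-cyclic finite subgroup of $\PGL(2)$ in characteristic $0$ is dihedral or {\it polyhedral} ($A_4$, $S_4$ or $A_5$), and has finite normalizer. The number of wild $\alpha_i$ is denoted by $w$; note that $w\neq1$. Products of sheaves are tensor products.

\sect{2}{Coverings and sheaves}

\para{2.1} {\sl The hypergeometric sheaf.} We take for $E$ the equation satisfied by
$$
\int t^{\alpha_1-1}(t-1)^{\alpha_2-1}(t-x)^{\alpha_4-1}\,dt .
$$
Its exponents are $(0,\lambda)$, $(0,\mu)$ and $(\alpha_3,1-\alpha_4)$. Twisting by $x^a(1-x)^b$ with $a,b\in\Q$ affects nothing below.

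Choose a prime $\ell\neq p$ and a field isomorphism $\iota\colon\C_p\to\Ql$. For $\beta\in\Q/\Z$ let $\cK_\beta(f)$ be the rank one Kummer sheaf attached, through $\iota$, to $f^\beta$. Let $\cH_\alpha$ be the lisse sheaf on $X$ whose fibre at $x$ is
$$
H^1\bigl(\P^1-\{0,1,\infty,x\},\ \cK_{\alpha_1}(t)\cK_{\alpha_2}(t-1)\cK_{\alpha_4}(t-x)\bigr).
$$
It is irreducible of rank two. We fix the sign convention for Kummer sheaves so that it has the same local monodromies as $E$. We shall use Riemann's rigidity theorem (cf.\ \cite{Ktz96}):

\vspace{1ex}
(2.1.1) {\sl An irreducible regular connection, or lisse $\Ql$-sheaf, of rank two on $X_{\C_p}$ is determined by its three local monodromies.}
\vspace{1ex}

In particular, up to twist only the classes $\alpha_i\in\Q/\Z$ matter. Renumbering them amounts to twisting and permuting $0,1,\infty$.

\para{2.2} {\sl Global monodromy} (\cite[III]{And03}, \cite[1.1]{Kat99}). We say that $E$ has global monodromy if there is a finite Galois covering $Y\to\P^1$, branched only over $0,1,\infty$, with the following property. The pull-back of $E$ extends to a connection on $Y$ whose solutions form a locally constant sheaf of rank two on the topological space $Y^{\rm an}$.

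Let $\widetilde Y$ be the universal topological covering of $Y^{\rm an}$, and $\Pi$ the group of all lifts to $\widetilde Y$ of elements of ${\rm Gal}(Y/\P^1)$. It is finitely generated and acts with finite stabilizers. The solutions on $\widetilde Y$ give a representation $\rho\colon\Pi\to\GL(2,\C_p)$, and $\Gamma$ is its projective image.

Conversely, a representation $\rho$ of such a group $\Pi$ gives, by descent and GAGA, a regular connection on $X$ with global monodromy $\rho$. Subconnections correspond to subrepresentations. The local monodromies are given by the stabilizers of points over $0,1,\infty$.

\para{2.3} {\bf Definition.} The sheaf $\cH_\alpha$ is {\it pointwise finite} if, for every point of type 2 of $X^{\rm an}$, the absolute Galois group of its completed residue field acts on $\cH_\alpha$ through a finite group.

\para{2.4} {\bf Proposition.} {\sl {\rm (1)} If $\cH_\alpha$ is pointwise finite for some $(\ell,\iota)$, then $E$ has global monodromy.

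{\rm (2)} If $E$ has global monodromy, then for a suitable $(\ell,\iota)$ the sheaf $\cH_\alpha$ is the one defined by $\iota\rho$, and it is pointwise finite.}

\pf (1) The monodromy of $\cH_\alpha$ lies in $\GL(2,\O)$, where $\O$ is the ring of integers of a finite extension of $\Q_\ell$. Let $Y$ trivialize it modulo $\ell^2$. On $Y$ the monodromy lies in a torsion-free pro-$\ell$ group. Hence the sheaf is unramified on the complete curve $Y$, and the coverings $Y_n\to Y$ which trivialize it modulo $\ell^n$ split over every point of type 2.

The complement of a suitable finite set of such points in $Y^{\rm an}$ is a disjoint union of open discs and annuli. A Galois covering of degree prime to $p$ is trivial over a disc, and is a sum of Kummer coverings over an annulus \cite[6.3.2, 6.3.5]{Ber}. In the second case it is trivial if it splits along the skeleton. So every $Y_n\to Y$ is a topological covering, and $\cH_\alpha$ becomes constant on $\widetilde Y$.

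We obtain an irreducible representation of $\Pi$ over $\Ql$, and through $\iota^{-1}$ one over $\C_p$. The associated connection has the local monodromies of $E$. It is $E$ by (2.1.1).

(2) The entries of $\rho(\Pi)$ lie in a finitely generated ring. For almost all $\ell$ this ring embeds in the integers $\O$ of a finite extension of $\Q_\ell$; extend the embedding to an isomorphism $\iota$. The reductions of $\iota\rho$ modulo $\ell^n$ define finite, hence algebraic, coverings of $X$, and so a lisse sheaf. This sheaf is irreducible and has the local monodromies of $E$, so it is $\cH_\alpha$. The Galois group of a point acts through a stabilizer in $\Pi$, which is finite. \qed

\para{2.5} {\sl Finiteness in characteristic $p$.} Let $\mathcal F$ be a lisse $\Ql$-sheaf on a smooth geometrically connected variety over $\mathbb F_q$. Its geometric monodromy group is finite in each of the following cases.

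\vspace{1ex}
(2.5.1) {\sl $\mathcal F$ has rank one} \cite[1.3.4]{Del}.

(2.5.2) {\sl At each closed point, of degree $d$, the Frobenius eigenvalues are $q^{d/2}$ times roots of unity.}
\vspace{1ex}

In the second case the roots of unity have bounded order. By Chebotarev's theorem, an open subgroup of the monodromy group of a Tate twist of $\mathcal F$ is unipotent. On the other hand $\mathcal F$ is pure, hence geometrically semisimple \cite[3.4.1]{Del}. This gives the assertion (cf.\ \cite[8.14]{Ktz90}).

\sect{3}{Reduction of Euler's integral}

\para{3.1} Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $\O_K$ and residue field $\kappa\supset k$. We replace $K$ by a finite extension whenever necessary. Let $t_1,\dots,t_m\in\P^1(K)$ be distinct and let $\beta_1,\dots,\beta_m\in\Q/\Z$ have sum $0$. Assume that $\beta_S=\sum_{i\in S}\beta_i$ is non-zero for every non-empty proper subset $S$.

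Let $\cL$ be a Kummer sheaf with exponent $\beta_i$ at $t_i$. It is given by a faithful character $\chi$ of the group of a cyclic covering $C\to\P^1$. The space
$$
H=H^1(\P^1_{\overline K}-\{t_i\},\cL)=H^1(C_{\overline K},\Ql)^\chi
$$
has dimension $m-2$. The sheaf $\cL$ is the product of a sheaf of $p$-power order, its {\it $p$-part}, and a sheaf of order prime to $p$.

A point $v$ of type 2 of the line corresponds to a model $\P^1_{\O_K}$. We say that $\cL$ is {\it unramified at $v$} if $C$ is \'etale over the generic point of the special fibre of this model. By purity of the branch locus, $\cL$ then extends to the complement of the closures of the $t_i$. Let $\cL_v$ be its restriction to the special fibre, and put $H_v=H^1(\P^1_{\overline\kappa},j_*\cL_v)$. If $\cL_v$ is geometrically non-trivial, the Grothendieck--Ogg--Shafarevich formula gives
$$
\dim H_v=-2+\sum_{s\ \text{ramified}}(1+\Sw_s\cL_v).\leqno{(3.1.1)}
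$$
The indices $i$ for which $t_i$ reduces to $s$ form the {\it cluster} at $s$. An index is called tame or wild according as $\beta_i$ is.

\para{3.2} {\bf Lemma.} {\sl {\rm (1)} After a finite extension of $K$ there is a Galois-equivariant isomorphism $H\cong\bigoplus_vH_v$, where $v$ runs over the points at which $\cL$ is unramified.

{\rm (2)} Let $\cL$ be unramified at $v$, and let $S$ be the cluster at $s$. Then $\beta_S$ is tame, and it is the exponent at $s$ of the prime-to-$p$ part of $\cL_v$. If $S$ contains no wild index, then $\Sw_s\cL_v=0$. Otherwise $1+\Sw_s\cL_v$ is at most the number of wild indices in $S$.}

\pf (1) Take an equivariant semistable model of $C$, without inversions, which separates the ramification points and includes any prescribed finite set of points $v$. Its quotient is a semistable model of the line \cite[Appendix]{Ray90}. The space $H^1(C_{\overline K})$ has a filtration whose graded pieces are $H^1$ of the dual graph $\Delta$, the sum of the $H^1$ of the components, and $H_1(\Delta)(-1)$.

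Since $\chi$ is faithful, a component on which some non-trivial element acts trivially contributes nothing to the $\chi$-part. The other components contribute the spaces $H_v$.

It remains to see that $H_1(\Delta)^\chi=0$. An edge in the support of a $\chi$-isotypic cycle has trivial stabilizer. So $C$ splits over the corresponding annulus in the line, and the exponents on either side of this annulus add up to $0$. By our assumption one side is a disc containing no $t_i$. Gluing the covering of this disc to the trivial covering of the other side gives an \'etale covering of $\P^1$, which is trivial. Hence the edge disconnects $\Delta$, and cannot lie on a cycle.

(2) Write the $p$-part as $y^{p^r}=f$, with $f$ scaled to have a non-zero reduction $\overline f$. The residue field extension is separable, so $\overline f$ is a $p^r$-th power in $\overline\kappa(t)$. Its order at $s$ is therefore divisible by $p^r$, which says that $\beta_S$ is tame. The statement on the prime-to-$p$ part is read off from its Kummer equation.

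By purity the $p$-part is lisse outside the closures of the wild points. Deligne's semicontinuity theorem \cite[2.1.1]{Lau81} says that, for a sheaf lisse outside a finite flat divisor on a smooth relative curve, the sum of ${\rm rank}+\Sw$ over the points of the divisor cannot increase under specialization. Apply it to the $p$-part, after removing the points which do not reduce to $s$. \qed

\para{3.3} {\sl The shapes.} Write $\psi(f)$ for the Artin--Schreier sheaf of $f$. Put $\Theta(t)=\psi(t^2)$ if $p$ is odd. If $p=2$, let $\Theta(t)$ be the sheaf of order $4$ defined by the Witt vector $(t,0)$. Over an algebraically closed field, a rank one sheaf on $\A^1$ with Swan conductor $2$ becomes $\Theta(t)\psi(ct)$ after scaling $t$. Moreover $\Theta(t+a)\cong\Theta(t)\psi(bat)$, where $b=2$ for odd $p$ and $b=1$ for $p=2$.

Now take $m=4$ and $\beta_i=\alpha_i$, with $w\geq2$, and number the tame $\alpha_i$ first. Suppose that $\dim H_v=2$. By (3.1.1) and Lemma 3.2, every cluster $S$ satisfies $1+\Sw_s=|S|$. So it consists either of one tame index, or of at least two wild indices with tame sum. After a change of coordinate, $\cL_v$ has geometrically one of the following shapes.
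$$
\begin{array}{c|c|c|l}
\text{shape}&w&\text{clusters}&\cL_v\\ \hline
{\rm A}&2&1+1+2&\cK_{\alpha_1}(t)\cK_{\alpha_2}(t-1)\psi(ct),\quad c\neq0\\
{\rm B}&3&1+3&\cK_{\alpha_1}(t)\Theta(t)\psi(ct)\\
{\rm C}&4&2+2&\cK_\beta(t)\psi(t+c/t),\quad c\neq0,\quad\beta=\alpha_i+\alpha_j\text{ tame}\\
{\rm D}&4&4&\text{lisse on }\A^1,\quad\Sw_\infty=3
\end{array}
$$
As $c$ varies, the cohomology groups in the first three rows form lisse sheaves of rank two in characteristic $p$. We denote them by $\cA$ (on $\Gm$), $\cB$ (on $\A^1$) and $\cC_\beta$ (on $\Gm$). We call such a sheaf {\it finite} if its geometric monodromy group is finite.

A point of type 2 of $X^{\rm an}$ is the Gauss point for a coordinate $z=(x-x_0)/r$ with $x_0,r\in\overline\Q_p$. Let $F$ be a large finite extension of the completed maximal unramified extension of $\Q_p$. The completion $K$ of $F(z)$ at the Gauss point is discretely valued, with residue field $k(\overline z)$. By Lemma 3.2(1), finiteness of $\cH_\alpha$ at this point is equivalent to finiteness of the action of the residual Galois group on each $H_v$. The summands of dimension one are finite by (2.5.1). Hence:

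\vspace{1ex}
(3.3.1) {\sl If $w\geq2$, and each shape which occurs has finite geometric monodromy in every family over a curve, then $\cH_\alpha$ is pointwise finite.}
\vspace{1ex}

For the shapes A, B and C there is a converse.

\para{3.4} {\bf Lemma.} {\sl Suppose that $\cH_\alpha$ is pointwise finite. If $w=2$, then $\cA$ is finite. If $w=3$, then $\cB$ is finite. If $w=4$, then $\cC_\beta$ is finite for every tame $\beta=\alpha_i+\alpha_j$.}

\pf Let $z$ be a unit with transcendental reduction, as above. In each case we give a configuration of four points, depending on $z$, for which $\cL_v$ is the generic member of the family. Its cross-ratio is a point of type 2 of $X^{\rm an}$. Moving three of the points to $0,1,\infty$ changes $H$ only by a character of finite order, so the lemma will follow.

Let $\gamma$ be wild, with denominator exactly divisible by $p^r$, and let $|\delta|=|p|^{r+1/(p-1)}$. For a unit $u$ the binomial series
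$$
(1-\delta ut)^{p\gamma}=1-p\gamma\delta ut+\text{smaller terms}
$$
converges on $|t|\leq1$, and $|p\gamma\delta|=|\zeta_p-1|^p$. Substituting $y=1+(\zeta_p-1)y'$ in the equation for its $p$-th root, we see that $\cK_\gamma(1-\delta ut)$ is unramified at the Gauss point. Its reduction is $\psi(a\overline ut)$, for a constant $a\in k^\times$.

For A, place the tame points at $0,1$ and the wild points at $\infty,1/(\delta z)$, with $\delta$ adapted to the last exponent. For C, place $t_i,t_j$ at $0,\delta'$ and the other two points at $\infty,1/(\delta z)$, with $\delta'$ adapted to $\alpha_j$. Then $\cL$ is a twist of $\cK_\beta(t)\cK_{\alpha_j}(1-\delta'/t)\cK_\gamma(1-\delta zt)$, where $\gamma$ is the last exponent. In both cases the reduction at the Gauss point is as required.

For B, fix the three wild points over $F$ and apply Lemma 3.2 to the $p$-part of $\cL$, with $m=3$. There is a point $v$ with $\dim H_v=1$. All cluster sums of the $p$-part vanish, so there is only one cluster, and the Swan conductor there is $2$. Choose $t$ so that $v$ is the Gauss point and this cluster is at $\infty$. Place the tame point at $t=z$. The reduction of $\cL$ is $\cK_{\alpha_1}(t-\overline z)$ times a fixed sheaf on $\A^1$ with Swan conductor $2$. By the translation formula for $\Theta$, this is the generic member of the family B. \qed

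\para{3.5} {\bf Proposition.} {\sl {\rm (1)} If $\cA$ is finite, then $\alpha_1=\alpha_2$. The converse holds for $p=2$.

{\rm (2)} $\cB$ is finite if and only if $p=3$ and $\alpha_1=1/2$.

{\rm (3)} $\cC_\beta$ is finite if and only if the order of $\beta$ lies in $M_p$.

{\rm (4)} For $p=2$ and $p=5$, every family of shape {\rm D} has finite geometric monodromy.}

\pf {\sl Necessity.} The sheaves $\cA$ and $\cB$ are Fourier transforms of rank one sheaves, and $\cC_\beta$ is a Kloosterman sheaf. All three are geometrically irreducible. Their local monodromy is known by stationary phase (\cite[2.3, 2.4]{Lau87}, \cite[Ch.\ 7, 8]{Ktz90}):
\begin{itemize}
\item $\cA$ is tame at $0$. At $\infty$ it is $\cK_{-\alpha_1}(c)\oplus\cK_{-\alpha_2}(c)\psi(c)$.
\item At $\infty$, $\cB$ is the sum of $\cK_{-\alpha_1}(c)$ and a character with Swan conductor $2$. The prime-to-$p$ part of the latter is $\cK_{\alpha_1}(c)$, because $\det\cB$ is lisse on $\A^1$.
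\item At $0$, $\cC_\beta$ is a sum of two tame characters whose ratio has the order of $\beta$. At $\infty$ it is irreducible with Swan conductor $1$.
\end{itemize}
Suppose that the projective monodromy group $G$ is finite. It is then dihedral or polyhedral.

For $\cA$ and $\cB$ the inertia group $J\subset G$ at $\infty$ is cyclic. It generates $G$ as a normal subgroup, since a covering of $\P^1$ with at most one branch point, and that one tame, is trivial. So $|J|=2$ if $G$ is dihedral, and $|J|\leq5$ in any case.

For $\cA$, $|J|$ is $p$ times the order of $\alpha_1-\alpha_2$. As this order is prime to $p$, we get $\alpha_1=\alpha_2$.

For $\cB$, $|J|$ is $p$ times the order of $2\alpha_1$ if $p$ is odd, and $4$ times this order if $p=2$. In the latter case the order is at least $3$. So $\alpha_1=1/2$ and $p\in\{3,5\}$. If $p=5$, the Frobenius eigenvalues at $c=0$ over $\mathbb F_5$ are, up to sign, the two quartic Gauss sums. They have valuations $1/4$ and $3/4$. But Frobenius normalizes $G$, so it has finite order in $\PGL(2)$. Hence $p=3$.

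Now consider $\cC_\beta$, and let $n$ be the order of $\beta$. The inertia group at $\infty$ is not cyclic, so $p$ divides $|G|$. If $G$ is polyhedral, then $n$ is the order of an element of $G$ and is prime to $p$, whence $n\in M_p$. If $n=2$, then $p$ is odd and again $n\in M_p$.

Suppose that $G$ is dihedral and $n>2$. Then $\cC_\beta$ is induced from a character $\xi$ on a double covering which is unramified at $0$. Thus $p=2$, and the quadratic character $\omega$ of this covering is wild at $\infty$. So is $\xi$, for otherwise the induced representation of inertia would be reducible. Then $\Sw_\infty\cC_\beta=\Sw\,\xi+\Sw\,\omega\geq2$, a contradiction.

\smallskip
{\sl Sufficiency in {\rm (1)} and {\rm (3)}.} We apply Lemma 3.4 to equations from Schwarz's list, whose sheaves are certainly pointwise finite. For (1), the parameters $(\alpha_1,\alpha_1,\frac12-\alpha_1,\frac12-\alpha_1)$ give a dihedral equation, and $w=2$ when $p=2$. For (3), take the exponent differences $(\beta,\frac12,\frac1p)$ if $p$ is odd, and $(\beta,\frac12,\frac13)$ if $p=2$. If the order of $\beta$ is in $M_p$, this equation is on Schwarz's list, and it has $w=4$.

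\smallskip
{\sl Sufficiency in {\rm (2)} and {\rm (4)}.} For $p=5$ the shape D is $\psi(t^3+ct)$ after a change of coordinate. Putting $t=u^2$, we see that its cohomology is a summand of that of $\psi(u^6+cu^2)$. Likewise, for $p=3$ and $\alpha_1=1/2$, the cohomology of the shape B is a summand of that of $\psi(u^4+cu^2)$. For $p=2$ the shape D is given by a Witt vector $(bu,au^3+cu)$.

Take one of these three sheaves on $\A^1$, with parameters in $\mathbb F_q$, and let $\theta$ be its trace function on $\mathbb F_{q^n}$. In each case $\theta(u+u')/\theta(u)\theta(u')$ is a bicharacter of the additive group. So $\sigma_n=\sum_u\theta(u)$ is either $0$ or satisfies $\sigma_n\overline\sigma_n=q^np^j$ with $j\geq0$. Since $\sigma_n\in\Z[\zeta_{p^2}]$, and this ring has only one prime above $p$, the number $\sigma_n/q^{n/2}$ is an algebraic integer.

This holds for all $n$, so the Frobenius eigenvalues divided by $q^{1/2}$ are algebraic integers. All their conjugates have absolute value $1$, so they are roots of unity. Now apply (2.5.2). \qed

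\sect{4}{Trees of groups}

\para{4.1} In this section $E$ has global monodromy, and $(\ell,\iota)$ is as in Proposition 2.4(2). Choose an equivariant semistable model of $Y$, without inversions, on which the ramification points reduce to distinct smooth points. Its dual graph $\Delta$, with a half-line added for each ramification point, lifts to a tree in $\widetilde Y$. The quotient by $\Pi$ is a tree $T\subset\P^{1,\rm an}$ with three ends $0,1,\infty$. We count each of its three half-lines as an edge.

A section of the quotient map gives a tree of finite groups $(T,\Pi_\bullet)$ with amalgam $\Pi$ \cite[I.4]{Ser}. Let $\Gamma_v$ and $\Gamma_e$ be the images in $\Gamma$ of the vertex and edge groups, and let $Y_v$ be the component of the special fibre attached to $v$. We recall two standard facts (cf.\ \cite[\S2]{Ray99}).

\vspace{1ex}
(4.1.1) {\sl Each $\Gamma_e$ is an extension of a cyclic group of order prime to $p$ by a $p$-group. For a half-line, $\Gamma_e$ is generated by the local monodromy.}

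(4.1.2) {\sl The kernel $I_v$ of the action of $\Pi_v$ on $Y_v$ is a $p$-group. The covering $Y_v\to Y_v/\Pi_v\cong\P^1_k$ is branched only at the points given by the edges $e$ at $v$, where its inertia groups are $\Pi_e/I_v$.}
\vspace{1ex}

By (4.1.1), a non-cyclic $\Gamma_e$ is some $D_{p^r}$, or else $p=2$ and $\Gamma_e=A_4$. In either case it contains $D_p$.

Let $V$ be the adjoint representation of $\Gamma$ on matrices of trace zero. We use the same letter for the corresponding $\ell$-adic sheaves.

\para{4.2} {\bf Lemma.} {\sl We have $H^1(\Pi,V)=0$, and $H^1(Y_v,V)^{\Pi_v}=0$ for each vertex $v$.}

\pf Each local monodromy fixes a line in $V$, so $j_*V$ has Euler characteristic $3\cdot(-1)+3=0$ on $\P^1$. Its $H^0$ and $H^2$ vanish by irreducibility. Hence $H^1(\P^1,j_*V)=0$. This space is the Galois-invariant part of $H^1(Y,V)$.

On $Y$ the sheaf $V$ comes from a local system on $\Delta$, so it extends to the semistable model. The $H^1$ of the special fibre injects into $H^1(Y,V)$. It is an extension of the sum of the $H^1$ of the components by $H^1(\Delta,V)$. Taking invariants under the finite group ${\rm Gal}(Y/\P^1)$ gives both assertions. \qed

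\para{4.3} {\bf Lemma.} {\sl Let $e$ be an edge, and let $\Gamma',\Gamma''\supset\Gamma_e$ be the groups generated by the two sides of $e$.

{\rm (1)} If $\Gamma_e$ is cyclic, one of $\Gamma',\Gamma''$ is finite cyclic. If $\Gamma_e$ is trivial, one of them is trivial.

{\rm (2)} Suppose that $p\nmid|\Gamma_e|$ and that the side of $\Gamma'$ contains at most one end. Then $\Gamma'=\Gamma_e$. If this group is non-trivial, that side does contain an end, and the exponent difference there has denominator $|\Gamma_e|$.}

\pf (1) By Lemma 4.2 and the Mayer--Vietoris sequence of an amalgam,
$$
V^{\Gamma_e}=V^{\Gamma'}+V^{\Gamma''}.
$$
Consider a non-trivial group generated by finitely many elements of finite order in $\PGL(2)$. It fixes at most a line in $V$. If it does fix a line, it lies in a torus and is finite cyclic. Both assertions follow.

(2) A finite quotient $Q$ of $\Gamma'$ defines a connected covering of an open disc with at most one branch point. Over the annulus $e$ it is a sum of Kummer coverings. So it extends to a covering of $\P^1$ with at most one further branch point, where the inertia group is the image of $\Gamma_e$. A connected covering of $\P^1$ with at most two branch points is either trivial, or cyclic and totally ramified at both. Thus $\Gamma_e$ maps onto $Q$. Since $\Gamma'$ is a finitely generated linear group, it is residually finite, and hence $\Gamma'=\Gamma_e$. Taking $Q=\Gamma'$ gives the last assertion. \qed

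\para{4.4} {\sl The core.} Let $T_0$ consist of the vertices and edges with non-cyclic group. By Lemma 4.3(1) it is connected.

It is also non-empty. Otherwise, orient each finite edge away from a side with cyclic group, choosing a side with trivial group if $\Gamma_e=1$. There is a vertex $v$ towards which all adjacent finite edges point. Then $\Gamma$ lies in a torus containing $\Gamma_v$, contrary to irreducibility.

Each edge $e$ leaving $T_0$ cuts off a {\it branch}, whose group is finite cyclic by Lemma 4.3(1). Call $e$ {\it tame} if $p\nmid|\Gamma_e|$. In that case the side containing $T_0$ has at least two ends, by Lemma 4.3(2), so the branch has at most one. Hence:

\vspace{1ex}
(4.4.1) {\sl The branch at a tame edge $e$ has group $\Gamma_e$. If $\Gamma_e\neq1$, it contains an end whose exponent difference has denominator $|\Gamma_e|$.}

\para{4.5} {\bf Lemma.} {\sl Let $p\neq2,5$. Suppose that $\Gamma_v$ is polyhedral and that $v$ lies on an edge of $T_0$. Then $p=3$, $v$ is a leaf of $T_0$, and $\Gamma_v$ is $S_4$ or $A_5$. There is a tame edge at $v$ whose group has order $4$ or $5$, respectively.}

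\pf The group $\Gamma_v$ contains $D_p$, so $p=3$ and $\Gamma_v$ is $S_4$ or $A_5$. It has no non-trivial normal $3$-subgroup. By (4.1.2), $V$ therefore descends to a sheaf on an open part of $\P^1_k$, with monodromy group $\Gamma_v$ and inertia groups $\Gamma_e$. The middle extension of this sheaf has no cohomology, by Lemma 4.2. Thus
$$
\sum_{e\text{ at }v}\bigl({\rm codim}\,V^{\Gamma_e}+\Sw_eV\bigr)=6 .
$$
A non-trivial tame edge contributes $2$, and an edge with group of order $3$ contributes at least $4$. An edge with group $D_3$ contributes $3+h$, where $h\geq1$ is the lower ramification break, which is prime to $3$. So there is exactly one edge of the last kind, it has $h=1$, and the only other non-trivial edge is tame.

Let $n$ be the order of the group of this tame edge. The Hurwitz formula for the $\Gamma_v$-covering reads
$$
2g-2=|\Gamma_v|\Bigl(-2+\frac76+1-\frac1n\Bigr)=|\Gamma_v|\Bigl(\frac16-\frac1n\Bigr).
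$$
This excludes $n=2$. \qed

\para{4.6} {\bf Proposition.} {\sl If $p\neq2,5$ and $w=4$, then two of $\lambda,\mu,\nu$ are tame.}

\pf Let $\Gamma_v$ be dihedral. The quadratic character with the rotations as kernel defines a connected double covering of $\P^1_k$, which has at least two branch points. So at least two edges at $v$ have a group containing a reflection. Each of them either lies in $T_0$ or is tame of order $2$.

Together with Lemma 4.5, this shows that if $T_0$ has an edge, each of its leaves carries a non-trivial tame edge. If $T_0$ is a single dihedral vertex, this vertex carries two such edges. In both cases (4.4.1) gives the assertion.

Suppose finally that $T_0=\{v\}$ with $\Gamma_v$ polyhedral. Each edge $e$ at $v$ bounds an open disc on which the projective monodromy is cyclic. The ratio of the two eigenvalues is a Kummer character on this disc. Its exponents, at those of $0,1,\infty$ which lie in the disc, are $\pm\lambda,\pm\mu,\pm\nu$ respectively. Its exponent along the annulus $e$ is their sum $s_e$.

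We claim that $s_e$ is tame. Since $I_v$ has trivial image in $\Gamma_v$, a neighbourhood of $v$ carries a $\Gamma_v$-covering which is unramified at $v$. The quotient of this covering by $\Gamma_e$ contains a copy of the annulus $e$. Over this quotient we have a cyclic covering which is unramified at the point above $v$, and which restricts on the annulus to the covering in question. So the first argument in the proof of Lemma 3.2(2) applies, and proves the claim.

Adding the $s_e$, we find that $\pm\lambda\pm\mu\pm\nu$ is tame for some choice of signs. As $p$ is odd, some $\alpha_i$ is tame. This contradicts $w=4$. \qed

\sect{5}{Proofs of the theorems}

\para{5.1} {\sl Proof of Theorem A.} By Proposition 2.4 we have to decide when $\cH_\alpha$ is pointwise finite. We argue according to the value of $w$.

\smallskip
{\sl The case $w=0$.} The cyclic covering has degree prime to $p$, so $\cH_\alpha$ extends to a lisse sheaf on $X$ over the ring of integers. By the specialization theorem for the tame fundamental group \cite[XIII]{SGA}, it has the same monodromy group on the special and generic fibres. This group is therefore the image of the Galois group of the Gauss point. So $E$ has global monodromy if and only if its monodromy is finite.

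\smallskip
{\sl The case $w=4$.} We show that $E$ has global monodromy if and only if the following holds:

\vspace{1ex}
(5.1.1) {\sl Each tame member of $\lambda,\mu,\nu$ has denominator in $M_p$, and at least two members are tame if $p\neq2,5$.}
\vspace{1ex}

For $p\leq5$ this is (I) or (II). For $p\geq7$ it says that $E$ is dihedral, hence on Schwarz's list. Necessity follows from Lemma 3.4, Proposition 3.5(3) and Proposition 4.6. For $p=2,5$, sufficiency follows from (3.3.1) and Proposition 3.5(3),(4).

For $p=3$ it remains to show that the shape D does not occur. After renumbering, $\alpha_1+\alpha_2$ and $\alpha_1+\alpha_3$ are tame. So the $3$-parts of the $\alpha_i$ are $\gamma,-\gamma,-\gamma,\gamma$ for some $\gamma$, and the $3$-part of $\cL$ is the pull-back of $\cK_\gamma(t)$ by a rational function $g$ of degree $2$. If $\cL$ is unramified at $v$, then $\cK_\gamma(t)$ is unramified at $g(v)$, because its inertia group is a $3$-group and the local degree of $g$ is at most $2$. By Lemma 3.2(2) with $m=2$, its reduction has Swan conductor at most $1$. Hence $\cL_v$ has Swan conductor at most $2$ at every point.

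\smallskip
{\sl The case $w=3$.} By (3.3.1), Lemma 3.4 and Proposition 3.5(2), global monodromy is equivalent to (IV).

\smallskip
{\sl The case $w=2$.} By Lemma 3.4 and Proposition 3.5(1), the condition $\alpha_1=\alpha_2$ is necessary. For $p=2$ it is sufficient, by (3.3.1) and Proposition 3.5(1).

Let $p$ be odd, and choose rational representatives with $\alpha_1=\alpha_2$. Then $\lambda=\mu$ is wild and $\nu=1-2\alpha_1$. Up to twist, $E$ is the pull-back of $E'=E(\mu,\frac12,\frac12-\alpha_1)$ by $x\mapsto4x(1-x)$, and the same holds for the sheaves. Pointwise finiteness is unaffected by pull-back along a finite map. The four parameters of $E'$ are wild. By (5.1.1), $E$ has global monodromy if and only if $\frac12-\alpha_1$ has denominator in $M_p$. This denominator is not $2$, since $\alpha_1\notin\Z$. The denominators $4$, $5$ and $3$ correspond to $\alpha_1$ of order $4$, $10$ and $6$. This is (III). \qed

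\para{5.2} {\sl Kato's groups.} Let $D_n$ now denote the group of maps $z\mapsto\zeta z^{\pm1}$ with $\zeta^n=1$, and let $D_\infty$ be the union of all $D_n$.

For $p=3,5$, choose a polyhedral group $P\supset D_p$. It is icosahedral if $p=5$, and octahedral or icosahedral if $p=3$. Put $U_l=\langle P,D_{pl}\rangle$. For $p=2$, let $S\supset D_4$ be the octahedral group which normalizes $D_2$. Choose an icosahedral group $P$ containing the tetrahedral subgroup of $S$, and put $U_l=\langle P,S,D_{4l}\rangle$.

Up to conjugacy, $U_l$ depends only on $p$, $l$ and the type of $P$, since the two choices of $P$ of a given type are conjugate under $z\mapsto-z$, respectively under $S$. We use the following result, whose proof rests on the realization theorem of \cite{Kat00}.

\vspace{1ex}
(5.2.1) (\cite[Table 1, types II, IV, VII, XI]{Kat99}; see also \cite{Kat05}.) {\sl The group $U_l$ is discrete, and it is the amalgam displayed in Theorem B.}
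\vspace{1ex}

Let $U=\bigcup_lU_l$. It has the following two properties.

\vspace{1ex}
(5.2.2) {\sl All subgroups of $U$ of order $p$ are conjugate in $U$, and so are all subgroups isomorphic to $D_p$.}

(5.2.3) {\sl Let $G$ be conjugate in $\PGL(2,\C_p)$ to a subgroup of $U$. If $G\cap U$ contains a subgroup $R$ isomorphic to $D_p$, then $G\subset U$.}
\vspace{1ex}

Indeed, a finite subgroup of an amalgam is conjugate into one of the factors. The subgroups in (5.2.2) are then conjugate into $D_\infty$, by Sylow's theorem in the polyhedral factors. In $D_\infty$ all copies of $D_p$ are conjugate. For odd $p$ there is only one subgroup of order $p$ in $D_\infty$. For $p=2$ every involution of $D_\infty$ lies in a copy of $D_2$, and the three involutions of $D_2$ are conjugate in $S$. This proves (5.2.2).

For (5.2.3) we may assume that $R=D_p$. Let $gGg^{-1}\subset U$. By (5.2.2) we may change $g$ by an element of $U$ so that it normalizes $D_p$. The normalizer of $D_p$ in $\PGL(2,\C_p)$ is $D_{2p}$ for odd $p$, and $S$ for $p=2$. So $g\in U$, and $G\subset U$.

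\para{5.3} {\sl Proof of Theorem B.} By Theorem A we have $p\leq5$. Every vertex group of $T_0$ has order divisible by $p$. For otherwise $T_0$ would be a single vertex $v$ with only tame edges, and $\Gamma=\Gamma_v$ would be finite by (4.4.1).

Suppose that $p=3$ and that both $S_4$ and $A_5$ occur as vertex groups. Then the denominators $4$ and $5$ both occur, by Lemma 4.5 and (4.4.1), and this is the excluded case. So, for each $p$, we can choose $P$ such that every vertex group of $T_0$ is conjugate to a subgroup of $U$.

Conjugate $\Gamma$ so that one of these groups lies in $U$. Every edge group of $T_0$ contains a copy of $D_p$, and $T_0$ is connected. By (5.2.3), all vertex groups of $T_0$ lie in $U$.

Consider a branch at an edge $e$. If $e$ is tame, the group of the branch is $\Gamma_e\subset U$. Otherwise it is a finite subgroup of the torus containing an element of order $p$ of $\Gamma_e$. By (5.2.2) this torus is conjugate under $U$ to the diagonal torus, whose elements of finite order lie in $D_\infty$. So the group of the branch lies in $U$ in this case too.

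Hence $\Gamma\subset U$. Being finitely generated, $\Gamma$ lies in some $U_l$, which is discrete by (5.2.1). \qed

\sect{6}{Examples}

\para{6.1} {\sl Triangle groups; proof of Corollary C.} A hyperbolic triple gives an irreducible equation which is not on Schwarz's list. Up to sign, the $\alpha_i\in\Q/\Z$ are the numbers $(1+s)/2$ with $s\in\Sigma$. For odd $p$ such a number is wild if and only if $s$ is wild. For $p=2$ it is wild if and only if $s$ is not a unit. So (I) and (II) give the first alternative for each prime.

In (IV) we need some $s$ to be an even integer, so $s=0$. The other three $\alpha_i$ are then wild if and only if all $e_i$ are multiples of $3$.

In (III), two of the $e_i$ are equal and divisible by $p$. If $e$ is the third, then $\alpha_1=(e-1)/2e$. This has order $e$ for odd $e$, and $2e$ for even $e$. We obtain the triples with odd $e$ for $p=2$, those with $e=2$ for $p=3$, and none for $p=5$.

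Discreteness follows from Theorem B, except for the triples $(4,5,3l)$ with $p=3$. These are of Mumford type \cite[Table 1, type VIII]{Kat99}, and $\Gamma$ is the discrete uniformizing group. \qed

\para{6.2} {\sl Orbifolds which cover no orbifold of Mumford type.} Corollary C contains Kato's table. It also contains the arithmetic triples which are listed in \cite[1.2]{Kat99} as not being of Mumford type. Among the further triples are
$$
(2,5,15)\ \ (p=5),\qquad(6,9,18)\ \ (p=3),\qquad(2,4,16)\ \ (p=2).
$$
None of these is in Kato's table. A covering of orbifolds of degree greater than one would give a proper inclusion of complex triangle groups. But these three groups are maximal, by Singerman's list of inclusions \cite{Sin}. So the three orbifolds cover no orbifold of Mumford type, although their monodromy groups are discrete. For $p=5$ every triple $(5a,5b,25c)$ with $5\nmid ab$ occurs, which gives the positive density mentioned in \S1.

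\para{6.3} {\sl A non-discrete monodromy group.} Let $p=3$. The equation $E(\frac14,\frac15,\frac13)$ has the discrete monodromy group $\Gamma=S_4*_{D_3}A_5$ of type VIII. Normalize $D_3$ as in 5.2.

A polyhedral group containing $D_3$ fixes a point of the Berkovich line, and acts faithfully on the residual line there. This point lies on the mirror of $z\mapsto1/z$, at the largest distance from the mirror of $z\mapsto\zeta_3z$ at which the latter still has fixed points (cf.\ \cite[2.10]{Kat00}). There are two such points, exchanged by $z\mapsto-z$. As $\Gamma$ is infinite and discrete, its subgroups $S_4$ and $A_5$ fix different ones.

The two octahedral groups containing $D_3$ are the stabilizers of the sets of roots of $z^6\pm5\sqrt{-2}\,z^3+1$. The two icosahedral groups containing $D_3$ are determined by the sets of roots of $z^6\pm8\sqrt{-5}\,z^3+1$, which are six of the vertices of their dodecahedra. In each pair the two groups are exchanged by $z\mapsto-z$.

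Let $\tau$ be a field automorphism of $\C_3$ which raises the $120$-th roots of unity to the power $61$. It fixes $\zeta_3$ and $\sqrt{-5}$, and changes the sign of $\sqrt{-2}$. It replaces each $\alpha_i$ by $\alpha_i+\frac12$. By (2.1.1), $\tau(\Gamma)$ is the monodromy group of $E(\frac54,\frac15,\frac13)$. It is generated by the same icosahedral group as $\Gamma$ and by the other octahedral group, and these fix a common point. So $\tau(\Gamma)$ is an infinite bounded subgroup of $\PGL(2)$ over a finite extension of $\Q_3$, and is not discrete. The exception in Theorem B is therefore necessary.

\end{document}
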